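\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\del{\partial}
\def\cA{\mathcal A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}

\title[Modules with full horospherical limit set]{Modules with full
horospherical limit set -- from horoballs to balls by the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a group $G$ act by isometries on a proper $CAT(0)$ space $M$, and let $A$
be a non-zero finitely generated $G$-module. Bieri and Geoghegan proved that
the horospherical limit set $\Sigma(M;A)$ fills the boundary $\del M$ exactly
when the action is cocompact and $A$ is supported over a bounded set. Their
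proof passes through finitary endomorphisms, a separate cocompactness
criterion, and the Geoghegan--Ontaneda theorem on extending geodesics. We give
a short proof which uses only the triangle inequality and the Arzel\`a--Ascoli
theorem. It is valid in every proper geodesic space, and it also shows that
the condition $\Sigma(M;A)=\del M$ survives small perturbations of the action.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

\subsection{Supporting a module over a space}\label{setting}

Our data are a group $G$, an isometric action of $G$ on a proper $CAT(0)$
space $(M,d)$, and a finitely generated left $\Z G$-module $A$. Fix a point
$b\in M$ and an epimorphism $\epsilon:F\twoheadrightarrow A$, where $F$ is a
free $\Z G$-module with finite basis $X$. Each element
$c=\sum n_{g,x}\,gx$ of $F$ determines a finite subset of $M$,
$$h(c):=\{gb\mid n_{g,x}\neq 0\text{ for some }x\in X\}.$$
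An element $a\in A$ is {\it supported over} $S\subseteq M$ if $a=\epsilon(c)$
for some $c$ with $h(c)\subseteq S$, and $A$ is supported over $S$ if all its
elements are. The module has {\it bounded support} if it is supported over
some bounded set. In \cite{BGe16} Bieri and Geoghegan introduced the
{\it horospherical limit set}
$$\Sigma(M;A):=\{e\in\del M\mid A\text{ is supported over every horoball at }e\}.$$

\subsection{Two theorems of Bieri and Geoghegan}

The main theorem of \cite{BGe16} identifies the pairs $(M,A)$ for which this
set is as large as possible. We state it in its fuller form,\footnote{See
Theorems 1.1 and 9.1 of \cite{BGe16}; all numbers refer to the arXiv version
dated October 31, 2016. Condition (iii) is what is called uniform bounded
support there.} with no restriction on the group or on the action:

\begin{thm}\label{full} For $A\neq 0$ the following are equivalent:
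\begin{enumerate}[\rm (i)]
\item $\Sigma(M;A)=\del M$;
\item $G$ acts cocompactly on $M$, and $A$ has bounded support;
\item for some $R$, the module $A$ is supported over every ball of radius $R$.
\end{enumerate}
\end{thm}

When the orbits are discrete, bounded support is a finite generation property:

\begin{cor}\label{discrete} Let $A\neq 0$, let the $G$-orbits in $M$ be
discrete, and let $G_p$ be the stabilizer of any point $p\in M$. Then
$\Sigma(M;A)=\del M$ exactly when the action is cocompact and $A$ is a finitely
generated $G_p$-module.
\end{cor}

The companion theorem \cite[Theorem 1.3]{BGe16} lets the action vary in
$\Hom(G,\Isom(M))$, which carries the compact-open topology ($G$ being
discrete):

\begin{thm}\label{open} The actions for which $\Sigma(M;A)=\del M$ form an
open subset of $\Hom(G,\Isom(M))$.
\end{thm}

\begin{cor}\label{opencor} {\rm (a)} Cocompactness is an open condition on
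isometric actions. {\rm (b)} Among the actions $\rho$ for which $\rho(G)$ is
cocompact with discrete orbits and finite stabilizers, finite generation of $A$
over $\ker\rho$ is an open condition.
\end{cor}

The purpose of this paper is to prove Theorem \ref{full} directly from the
definitions. The proof occupies Sections \ref{twolemmas} and \ref{completion}.
Theorem \ref{open} and the corollaries then take a few lines each.

\subsection{The earlier proof}

The substance of Theorem \ref{full} is that (i) implies the other conditions.
In \cite{BGe16} this is reached in four stages.

\begin{enumerate}[(1)]
\item Cocompactness is obtained first, by quoting Theorem 12.2 of
\cite{BGe03}.
\item Cocompactness makes available a theorem of Geoghegan and Ontaneda
\cite{GO07}, \cite{On05}, which rests on the non-vanishing of compactly
supported cohomology. It says that a non-compact cocompact $M$ is {\it almost
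geodesically complete}: for any two points, some ray issuing from the first
passes uniformly close to the second.
\item The theory of $G$-finitary maps and volleys supplies a uniform family of
endomorphisms of $F$ which push towards the points of $\del M$
\cite[Theorem 7.2]{BGe16}.
\item Using (2) and a $CAT(0)$ estimate, these are converted into an
endomorphism which pushes towards a point of $M$, and this is iterated
\cite[Sections 9.2--9.4]{BGe16}.
\end{enumerate}

The theorem is proved again in the sequel \cite[Theorem 8.3]{BGe17}, also by
way of almost geodesic completeness. We know of no other proof for general
$A$.

\subsection{The present proof and its sources}

To move the support of a generator of $A$ from $b$ towards a distant point $p$,
one does not need a ray from $b$ which passes near $p$. It is enough to have a
ray which stays near a long {\it initial} part of the segment $[b,p]$, and such
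rays exist in any proper space by the Arzel\`a--Ascoli theorem. This removes
(2) and the curvature estimate in (4). Working with subgroups of $A$ in place
of endomorphisms of $F$ removes (3). And (1) becomes a consequence, since a
ball which supports a non-zero module must meet the orbit $Gb$.

Several of the ideas involved are old.

\begin{enumerate}[(1)]
\item Shrinking a large ball step by step, by means of relations valid in
half-spaces, is the method of Bieri and Strebel \cite{BS80} for abelian groups.
It was developed further in \cite{BNS87} and \cite{BRe88}, and it underlies
stage (4) above. Lemma \ref{descent} is a version of it.
\item For $A=\Z$, Theorem \ref{full} is the cocompactness criterion of
\cite{BGe03}, which does not require almost geodesic completeness. Translating
a bad configuration to the base point and passing to a limit ray is the device
used, again for $A=\Z$, in \cite[Lemma 10.5]{BGe16}. It goes back to the
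classical fact that an unbounded Dirichlet domain reaches the boundary at a
point which is not a horospherical limit point; see \cite{JS} for the
hyperbolic plane. Lemma \ref{compactness} carries this argument over to
modules.
\item Deriving openness from the compactness of a large sphere in $M$ follows
the proof of Theorem B of \cite{BGe03}.
\end{enumerate}

What is new here is the observation that the first two ideas fit together with
nothing in between. As a by-product the theorem extends to all proper geodesic
spaces, and it has a version for invariant subsets of $M$
(Section \ref{beyond}). We do not reprove the results of \cite{BGe16} on the
dynamical limit sets, which we never use.

\section{Supports and horoballs}\label{supports}

\subsection{The subgroup supported over a set}

Write $\cA:=\epsilon(X)$; this is a finite generating set of the $G$-module
$A$. The elements supported over $S\subseteq M$ form the additive subgroup
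$$A(S):=\langle\, ga\mid a\in\cA,\ g\in G,\ gb\in S\,\rangle .$$
Clearly $A(S)$ increases with $S$, and $A(M)=A$. The following are also
immediate.
\begin{enumerate}[(S1)]
\item $gA(S)=A(gS)$ for all $g\in G$.
\item A finite subset of $A(S)$ lies in $A(K)$ for some finite $K\subseteq S$.
\item If $A(S)\neq 0$ then $S$ meets $Gb$.
\end{enumerate}

\subsection{Horoballs}\label{horoballs}

We write $B_r(p)$ for the closed ball of radius $r$ about $p$. Points of
$\del M$ correspond to geodesic rays $\gamma:[0,\infty)\to M$ with
$\gamma(0)=b$. For $q\in M$, the triangle inequality shows that
$t-d(q,\gamma(t))$ is non-decreasing in $t$ and is at most $d(q,b)$. Its limit
as $t\to\infty$ is the Busemann function $\beta_\gamma(q)$, with the sign
convention of \cite{BGe16}. The horoballs at the endpoint of $\gamma$ are the
sets
$$HB_{\gamma,s}:=\{q\in M\mid \beta_\gamma(q)\geq s\},\qquad s\in\R .$$
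From the definition we read off:
\begin{enumerate}[(H1)]
\item $B_R(\gamma(t))\subseteq HB_{\gamma,t-R}$.
\item A finite subset of $HB_{\gamma,s+1}$ lies in $B_{t-s}(\gamma(t))$ for all
sufficiently large $t$.
\end{enumerate}

The one result we quote is the Arzel\`a--Ascoli theorem \cite[I.3.10]{BrHa99},
in the following form. If $M$ is proper and $\gamma_n:[0,r_n]\to M$ are
geodesic segments issuing from $b$, with $r_n\to\infty$, then a subsequence
converges pointwise to a geodesic ray issuing from $b$.

\begin{Rem}\label{choices} The choices made in Section \ref{setting} are
immaterial. Take another finite presentation map $\epsilon':F'\twoheadrightarrow
A$, with $F'$ free on the finite set $X'$. As is allowed in \cite{BGe16},
assign to each $x\in X'$ any finite non-empty set $h'(x)\subseteq M$, and let
$A'(S)$ be generated by the elements $g\epsilon'(x)$ with $gh'(x)\subseteq S$.
Write $N_\kappa$ for the closed $\kappa$-neighborhood. Choose $\kappa$ so large
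that $\cA\subseteq A'(B_\kappa(b))$ and $\epsilon'(x)\in A(N_\kappa(h'(x)))$
for all $x\in X'$. Translating by $G$ gives $A(S)\subseteq A'(N_\kappa(S))$ and
$A'(S)\subseteq A(N_\kappa(S))$ for all $S$. Since
$N_\kappa(HB_{\gamma,s+\kappa})\subseteq HB_{\gamma,s}$, neither $\Sigma(M;A)$
nor any condition in Theorem \ref{full} is affected. In particular we may
move $b$.
\end{Rem}

\section{From horoballs to balls}\label{proof}

\subsection{Two lemmas}\label{twolemmas}

The first lemma says that, as seen from any distant point $p$, the generators
can be supported one unit closer than $b$.

\begin{lemma}[Compactness]\label{compactness} If $\Sigma(M;A)=\del M$ then
there is $R\geq 1$ such that
$$\cA\subseteq A(B_{d(b,p)-1}(p))\quad\text{whenever }d(b,p)>R.$$
\end{lemma}

\begin{proof} Suppose not. Then there are points $p_n$ with
$r_n:=d(b,p_n)\to\infty$ and $\cA\not\subseteq A(B_{r_n-1}(p_n))$. After
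passing to a subsequence, the geodesics $\gamma_n$ from $b$ to $p_n$ converge
pointwise to a ray $\gamma$. By hypothesis $\cA\subseteq A(HB_{\gamma,3})$, so
by (S2) and (H2) there is $t\geq 2$ with
$$\cA\subseteq A(B_{t-2}(\gamma(t))).$$
Choose $n$ with $r_n\geq t$ and $d(\gamma(t),\gamma_n(t))\leq 1$. Then
$d(\gamma(t),p_n)\leq 1+r_n-t$, and hence
$B_{t-2}(\gamma(t))\subseteq B_{r_n-1}(p_n)$. This contradicts the choice of
$p_n$.
\end{proof}

The second lemma translates this by $G$ and repeats it. Theorem \ref{full}
needs only $\delta=1$.

\begin{lemma}[Descent]\label{descent} Let $R\geq\delta>0$, and assume that
$$\cA\subseteq A(B_{d(b,p)-\delta}(p))\quad\text{whenever }d(b,p)>R.$$
Then $A=A(B_R(p))$ for every $p\in M$.
\end{lemma}

\begin{proof} Fix $p\in M$ and $r\geq R$. If $r<d(gb,p)\leq r+\delta$ then the
hypothesis, applied to the point $g^{-1}p$, gives
$\cA\subseteq A(B_r(g^{-1}p))$. By (S1), $g\cA\subseteq A(B_r(p))$. This shows
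that $A(B_{r+\delta}(p))=A(B_r(p))$. Thus the subgroups
$A(B_{R+k\delta}(p))$, $k=0,1,2,\dots$, are all equal, and by (S2) their union
is $A$.
\end{proof}

\subsection{Proof of Theorem \ref{full}}\label{completion}

(i) $\Rightarrow$ (iii): Combine Lemmas \ref{compactness} and \ref{descent}.

(iii) $\Rightarrow$ (i): By (H1), every horoball contains a ball of radius $R$.

(iii) $\Rightarrow$ (ii): Bounded support is clear. Since $A\neq 0$, (S3) shows
that every ball of radius $R$ meets $Gb$. So the translates of the compact set
$B_R(b)$ cover $M$.

(ii) $\Rightarrow$ (iii): Take $R$ so large that $A=A(B_R(b))$ and the
translates of $B_R(b)$ cover $M$. Given $p\in M$, choose $g$ with
$d(gb,p)\leq R$. Then $A=gA=A(B_R(gb))\subseteq A(B_{2R}(p))$.
\hfill$\square$

\subsection{Discrete orbits}

By Remark \ref{choices} we may take $b=p$ in Corollary \ref{discrete}, which
then follows from Theorem \ref{full} and:

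\begin{lemma}\label{stabilizer} If $Gb$ is discrete then $A$ has bounded
support exactly when it is a finitely generated $G_b$-module.
\end{lemma}

\begin{proof} Since $G$ acts transitively and isometrically on the discrete set
$Gb$, the distances between distinct points of $Gb$ have a positive lower
bound. So $Gb$ meets the compact ball $B_R(b)$ in a finite set, and
$T:=\{g\mid d(b,gb)\leq R\}$ is a finite union of cosets $gG_b$. As $T=T^{-1}$,
it is also a finite union of cosets $G_bg$. Hence $A(B_R(b))$, which is
additively generated by $T\cA$, is a finitely generated $G_b$-module. These
submodules increase with $R$ and exhaust $A$, so $A$ is finitely generated over
$G_b$ exactly when it equals one of them.
\end{proof}

\section{Perturbing the action}\label{perturb}

In this section the module structure of $A$ is fixed while the action on $M$
varies, and we write $A_\rho(S)$ to display the action $\rho$. We show that the
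radius in Theorem \ref{full}(iii) can grow only slightly under a small
perturbation.

\begin{thm}\label{radius} Assume $A=A_\rho(B_R(p))$ for all $p\in M$, and let
$\delta>0$. There is a finite set $T\subseteq G$ with the following property:
if an isometric action $\sigma$ satisfies $d(\sigma(g)b,\rho(g)b)\leq\delta$
for all $g\in T$, then $A=A_\sigma(B_{R+3\delta}(p))$ for all $p\in M$.
\end{thm}

\begin{proof} Cover the compact sphere of radius $R+3\delta$ about $b$ by balls
$B_\delta(q)$, with $q$ in a finite set $Q$. For each $q\in Q$, express each
member of $\cA$ as an integral combination of elements $ga$ with $a\in\cA$ and
$\rho(g)b\in B_R(q)$. Let $T$ be the finite set of all $g$ which occur. For
$\sigma$ as in the statement, the same expressions show that
$$\cA\subseteq A_\sigma(B_{R+\delta}(q))\quad\text{for all }q\in Q.$$
Now let $r:=d(b,p)>R+3\delta$. A geodesic from $b$ to $p$ crosses the sphere
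within $\delta$ of some $q\in Q$. Then $d(q,p)\leq r-R-2\delta$, and so
$B_{R+\delta}(q)\subseteq B_{r-\delta}(p)$. Thus Lemma \ref{descent} applies to
$\sigma$, with $R+3\delta$ in place of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}] The case $A=0$ is trivial. The
finitely many inequalities in Theorem \ref{radius} define a neighborhood of
$\rho$. So condition (iii) of Theorem \ref{full} is open, and therefore so
is (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{opencor}] (a) The trivial module $\Z$ has
bounded support for every action, so $\Sigma(M;\Z)=\del M$ is equivalent to
cocompactness. (b) We may assume $A\neq 0$. For the actions in question
$\ker\rho$ has finite index in $G_b$. By Corollary \ref{discrete}, finite
generation over $\ker\rho$ is therefore equivalent to $\Sigma(M;A)=\del M$. In
both cases Theorem \ref{open} applies.
\end{proof}

\section{Further consequences of the proof}\label{beyond}

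\subsection{Dispensing with curvature}

In any proper geodesic space the formulas of Section \ref{horoballs} define
horoballs along geodesic rays. Read ``$\Sigma(M;A)=\del M$'' as saying that
$A=A(HB_{\gamma,s})$ for every geodesic ray $\gamma$ issuing from $b$ and every
$s\in\R$. Sections \ref{twolemmas}, \ref{completion} and \ref{perturb} use
neither the $CAT(0)$ inequality nor uniqueness of geodesics. Hence:

\begin{thm} Theorems \ref{full} and \ref{open} hold for isometric actions on
arbitrary proper geodesic metric spaces. \hfill$\square$
\end{thm}

Properness cannot be omitted from Theorem \ref{full}. Joining segments of
lengths $1,2,3,\dots$ at a common endpoint gives an unbounded complete $CAT(0)$
space with empty boundary. For $G$ trivial and $A=\Z$, condition (i) holds
while (ii) and (iii) fail.

\subsection{Invariant subsets of $M$}

Let $M$ be proper and $CAT(0)$ again. For $S\subseteq M$ let $\del S$ be the
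set of points of $\del M$ which are limits, in the cone topology, of sequences
in $S$. Call $S$ {\it quasiconvex} if, for some $\kappa$, every geodesic
segment with endpoints in $S$ lies in $N_\kappa(S)$.

\begin{thm}\label{relative} Let $S\subseteq M$ be non-empty and $G$-invariant.
If $\del S\subseteq\Sigma(M;A)$ then there is $R$ such that $A=A(B_R(p))$ for
all $p\in S$. The converse holds when $S$ is quasiconvex.
\end{thm}

\begin{proof} Repeat the two lemmas of Section \ref{twolemmas} with $p$
restricted to $S$. In Lemma \ref{compactness} the endpoint of $\gamma$ is the
limit of the $p_n$, so it lies in $\del S$. In Lemma \ref{descent} the
hypothesis is used only at the points $g^{-1}p$, which lie in $S$.

For the converse we may assume $b\in S$, by Remark \ref{choices}. The ray
$\gamma$ from $b$ to a point of $\del S$ is a pointwise limit of segments with
endpoints in $S$. So each $\gamma(t)$ is within $\kappa+1$ of some $p\in S$,
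and by (H1) we have $B_R(p)\subseteq HB_{\gamma,t-R-\kappa-1}$. As $t$ is
arbitrary, $A$ is supported over every horoball at the endpoint of $\gamma$.
\end{proof}

When $S=Gb$, the set $\del S$ is the limit set $\Lambda(G)$. Theorem
\ref{relative} and Lemma \ref{stabilizer} then give:

\begin{cor} If $\Lambda(G)\subseteq\Sigma(M;A)$ then $A$ has bounded support.
If in addition $Gb$ is discrete, then $A$ is a finitely generated $G_b$-module.
\hfill$\square$
\end{cor}

The action need not be cocompact here. In \cite[Section 10.1]{BGe16} this
conclusion is obtained for Gromov-hyperbolic $M$, using a separate substitute
for almost geodesic completeness.

\begin{thebibliography}{BrHa99}

\bibitem[BGe03]{BGe03} R. Bieri and R. Geoghegan, \emph{Connectivity properties
of group actions on non-positively curved spaces}, Mem. Amer. Math. Soc.
\textbf{161} (2003), no.~765.

\bibitem[BGe16]{BGe16} R. Bieri and R. Geoghegan, \emph{Limit sets for modules
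over groups on $CAT(0)$ spaces -- from the Euclidean to the hyperbolic}, Proc.
London Math. Soc. (3) \textbf{112} (2016); arXiv:1306.3403.

\bibitem[BGe17]{BGe17} R. Bieri and R. Geoghegan, \emph{Higher horospherical
limit sets for $G$-modules over $CAT(0)$ spaces}, arXiv:1712.05480.

\bibitem[BNS87]{BNS87} R. Bieri, W. D. Neumann and R. Strebel, \emph{A
geometric invariant of discrete groups}, Invent. Math. \textbf{90} (1987),
451--477.

\bibitem[BRe88]{BRe88} R. Bieri and B. Renz, \emph{Valuations on free
resolutions and higher geometric invariants of groups}, Comment. Math. Helv.
\textbf{63} (1988), 464--497.

\bibitem[BS80]{BS80} R. Bieri and R. Strebel, \emph{Valuations and finitely
presented metabelian groups}, Proc. London Math. Soc. (3) \textbf{41} (1980),
439--464.

\bibitem[BrHa99]{BrHa99} M. R. Bridson and A. Haefliger, \emph{Metric spaces of
non-positive curvature}, Grundlehren Math. Wiss. \textbf{319}, Springer, 1999.

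\bibitem[GO07]{GO07} R. Geoghegan and P. Ontaneda, \emph{Boundaries of
cocompact proper $CAT(0)$ spaces}, Topology \textbf{46} (2007), 129--137.

\bibitem[JS]{JS} M. Jacques and I. Short, \emph{Semigroups of isometries of the
hyperbolic plane}, arXiv:1609.00576.

\bibitem[On05]{On05} P. Ontaneda, \emph{Cocompact $CAT(0)$ spaces are almost
geodesically complete}, Topology \textbf{44} (2005), 47--62.

\end{thebibliography}

\end{document}
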